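\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oV}{\overline{V}}

\begin{document}

\title{Heat trace of non-local operators to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the heat trace of $(-\Delta)^{\alpha/2}+V$, $0<\alpha\le 2$, to all orders in small time, improving the two-term formula of Ba\~nuelos and Y{\i}ld{\i}r{\i}m Yolcu and answering a question of Acu\~na Valverde. Each order is obtained under a Sobolev or Besov condition on $V$. This condition is also necessary unless the Sobolev index of $V$ lies in a certain discrete set, which is empty exactly when $\alpha=1$ or $\alpha=2$.
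\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The small time behavior of the heat trace of $-\Delta+V$ on $\bR^d$ is well understood. Two terms were found by van den Berg \cite{vdB} for H\"older continuous potentials, and all terms by Ba\~nuelos and S\'a Barreto \cite{BanSaB} for $V\in\mathcal S(\bR^d)$. Smith and Zworski \cite{SmiZwo} showed that the smoothness cannot be dispensed with. For a real, bounded, compactly supported $V$ and a positive integer $n$, the normalized trace is a polynomial in $t$ up to $\cO(t^{n+2})$ if and only if $V$ has $n$ derivatives in $L^2$. For versions on manifolds see Smith \cite{Smi} and Charalambous and Rowlett \cite{ChaRow}.

Much less is known for $(-\Delta)^{\alpha/2}+V$ with $0<\alpha<2$. Ba\~nuelos and Y{\i}ld{\i}r{\i}m Yolcu \cite{BanYil} proved the two-term formula, with error $\cO(t^{2+\gamma/\alpha})$, for bounded integrable potentials that are H\"older continuous of order $\gamma\le1$, $\gamma<\alpha$. They also treated mixed and relativistic stable processes. For $V\in\mathcal S(\bR^d)$, Acu\~na Valverde \cite{Acu} expanded the normalized trace in the powers $t^{k+2j/\alpha}$, with error $\cO(t^{2+2n/\alpha})$ for integers $n<(d+\alpha)/2$, and in some low dimensional cases for $n<(d+2\alpha)/2$. He asked whether the restriction on $n$ can be removed. Complete expansions are known for the heat content \cite{AcuBan} and, with no potential, for certain subordinate Brownian motions \cite{Fah}. They are also known for classical pseudodifferential operators on closed manifolds, where logarithmic and non-local terms appear \cite{DuiGui,GilGru}.

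In this paper we first show that the two-term formula needs neither continuity nor boundedness of the potential. We then obtain the expansion to every order, for all $\alpha$ and $d$, for potentials of finite smoothness. It contains a second family of terms, so the expansion of \cite{Acu} does not continue in its original form. Next we ask whether the expansion forces the smoothness we assume, as it does in \cite{SmiZwo}. The answer is decided by the zeros of the analytically continued moments of the stable bridge, and it is affirmative at all orders only for the Cauchy process and Brownian motion. The last section deals with other L\'evy processes.

\section{Stable bridges, statement of results}

Let $X_t$ be the symmetric stable process in $\bR^d$, $d\geq1$, with $E^0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$, $0<\alpha\le2$. Its density satisfies $p_t(x)\le p_t(0)=t^{-d/\alpha}p_1(0)$. For $\alpha<2$ we also have \cite{BluGet}
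\begin{equation}\label{tail}
p_t(x)\le \frac{Ct}{|x|^{d+\alpha}},\qquad \lim_{|x|\to\infty}|x|^{d+\alpha}p_t(x)=c_{d,\alpha}t,\qquad
c_{d,\alpha}=\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}|\Gamma(-\frac\alpha2)|}.
\end{equation}
Let $E^t_{x,x}$ be the expectation for the bridge from $x$ to $x$ in time $t$, and let $(Y_u)_{0\le u\le1}$ be the bridge from $0$ to $0$ in time $1$. Put
$$
\sigma_0=d+2\alpha\quad\text{if }\alpha<2,\qquad \sigma_0=\infty\quad\text{if }\alpha=2 .
$$
The density of $Y_u$ is $p_up_{1-u}/p_1(0)$. If $\alpha<2$ and $u\le1/2$, then $|y|^\gamma p_{1-u}(y)\le C(1+|y|)^{\gamma-d-\alpha}$, and $X_u$ has moments of all orders below $\alpha$. By the symmetry $u\leftrightarrow1-u$ we get
\begin{equation}\label{moments}
\sup_{0\le u\le1}E|Y_u|^\gamma<\infty,\qquad 0\le\gamma<\sigma_0,
\end{equation}
which is clear for $\alpha=2$ as well. Define
\begin{equation}\label{Phi}
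\Phi(|\eta|)=\int_0^1Ee^{i\eta\cdot Y_u}du=\frac1{(2\pi)^dp_1(0)}\int_0^1\!\!\int_{\bR^d}e^{-u|\xi+\eta|^\alpha-(1-u)|\xi|^\alpha}d\xi\,du .
\end{equation}
Where $|\xi|\le|\xi+\eta|$ the integrand is at most $\exp(-\frac12|\xi|^\alpha-\frac u2|\eta/2|^\alpha)$, and the other half-space is symmetric. Hence
\begin{equation}\label{decay}
0<\Phi(r)\le 1\wedge Cr^{-\alpha}.
\end{equation}

All potentials are real valued, $H_0=(-\Delta)^{\alpha/2}$ and $H=H_0+V$. Throughout,
$$
\ep=t^{1/\alpha},\qquad \oV=\oV(x)=\int_0^1V(x+\ep Y_u)\,du .
$$
As in \cite{BanYil}, the trace is the integral of the difference of the heat kernels over the diagonal. By the Feynman--Kac formula and scaling,
\begin{equation}\label{trace}
T_V(t):=\frac{Tr(e^{-tH}-e^{-tH_0})}{p_t(0)}=\int_{\bR^d}E\big(e^{-t\oV}-1\big)dx .
\end{equation}
For $V\in L^1\cap L^\infty$ this gives
\begin{equation}\label{series}
T_V(t)=-t\int V dx+\sum_{k\ge2}\frac{(-t)^k}{k!}I_k(\ep,V),\qquad I_k(\ep,V)=\int_{\bR^d}E\,\oV^k dx .
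\end{equation}
Let $\widehat V(\xi)=\int e^{-ix\cdot\xi}V(x)dx$, and let $\rho$ be the image of the measure $(2\pi)^{-d}|\widehat V(\xi)|^2d\xi$ under $\xi\mapsto|\xi|$. The variables $Y_v-Y_u$, $Y_{|v-u|}$ and $Y_{1-|v-u|}$ have the same law, so Plancherel's theorem gives the first of the relations
\begin{equation}\label{I2}
I_2(\ep,V)=\int_0^\infty\Phi(\ep r)\rho(dr)\le\|V\|_2^2,\qquad |I_k(\ep,V)|\le\|V\|_\infty^{k-2}I_2(\ep,V).
\end{equation}
For $\sigma>0$ we norm the Sobolev space $W^{\sigma/2,2}$ and the Besov space $B^{\sigma/2}=B^{\sigma/2}_{2,\infty}$ by
$$
\|V\|^2_{W^{\sigma/2,2}}=\int_0^\infty(1+r^\sigma)\rho(dr),\qquad
\|V\|^2_{B^{\sigma/2}}=\|V\|_2^2+\sup_{r>0}r^\sigma\rho([r,\infty)).
$$
For $\sigma<2$, a function $V\in L^2$ is in $B^{\sigma/2}$ if and only if $\|V(\cdot+h)-V\|_2^2=\cO(|h|^\sigma)$. We call $\sigma_V=\sup\{\sigma\ge0:V\in W^{\sigma/2,2}\}$ the Sobolev index of $V$.

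Our first theorem concerns the two-term formula.

\begin{theorem}\label{thm1}
(i) Let $V\in L^1$ and let its negative part be in the Kato class, that is, $\sup_xE^x\int_0^tV_-(X_s)ds\to0$ as $t\downarrow0$. Then
\begin{equation}\label{twoterm}
\lim_{t\downarrow0}\frac1{t^2}\Big(T_V(t)+t\int Vdx\Big)=\frac12\int V^2dx\in[0,\infty].
\end{equation}
Thus there is a finite second coefficient if and only if $V\in L^2$.

(ii) Let $V\in L^1\cap L^\infty$. For every $t>0$ there is $\vartheta\in[-1,1]$ such that
\begin{equation}\label{deficit}
\int(e^{-tV}-1)dx-T_V(t)=\frac{t^2}2\,e^{\vartheta t\|V\|_\infty}\int_0^\infty\big(1-\Phi(\ep r)\big)\rho(dr).
\end{equation}

(iii) For $V\in L^1\cap L^\infty$ and $0<\sigma<2\wedge\sigma_0$, the left side of \eqref{deficit} is $\cO(t^{2+\sigma/\alpha})$ as $t\downarrow0$ if and only if $V\in B^{\sigma/2}$.
\end{theorem}

If $V\in L^1$ is H\"older continuous of order $\gamma\le1$, then $\|V(\cdot+h)-V\|_2^2\le C\|V\|_1|h|^\gamma$. So (iii) contains the error estimate $\cO(t^3+t^{2+\gamma/\alpha})$ of \cite[Theorem 2.2]{BanYil}, without the condition $\gamma<\alpha$. It also applies, with $\sigma=1$, to the indicator of a bounded set of finite perimeter.

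To go to higher orders we need three definitions. The facts stated along with them are proved in \S\ref{sec4}. First, with $\bN_0=\{0,1,2,\dots\}$, let
$$
\Lambda=2\bN_0\cup(\sigma_0+\alpha\bN_0),\qquad \Lambda_0=2\bN_0\cap(\sigma_0+\alpha\bN_0),
$$
where $\sigma_0+\alpha\bN_0$ is empty if $\alpha=2$. If $V\in L^1$ and $\widehat V$ has compact support, then
\begin{equation}\label{Ikexp}
I_k(\ep,V)\sim\sum_{\mu\in\Lambda}\ep^\mu\big(a_{k,\mu}(V)+b_{k,\mu}(V)\log\ep\big),\qquad\ep\downarrow0,
\end{equation}
with $a_{k,0}(V)=\int V^kdx$ and with $b_{k,\mu}=0$ for $\mu\notin\Lambda_0$. Fix a real radial $\phi\in C_c^\infty(\bR^d)$ with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$, and let $S_j$, $j\in\bZ$, be the Fourier multiplier $\phi(2^{-j}\xi)$. For general $V\in L^1\cap L^\infty$ we define $a_{k,\mu}(V)$ and $b_{k,\mu}(V)$ as the limits of $a_{k,\mu}(S_jV)$ and $b_{k,\mu}(S_jV)$ as $j\to\infty$, when these exist and are finite.

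Second, the function
\begin{equation}\label{Mellin}
\cM(z)=\int_0^\infty\Phi(r)r^{-z-1}dr,\qquad-\alpha<\Re z<0,
\end{equation}
is meromorphic in $\Re z>-\alpha$. Let $\ell(\sigma)$ be the order of its pole at $\sigma\ge0$. Then $\ell=0$ off $\Lambda$, $\ell\le1$ off $\Lambda_0$, and $\ell\le2$ everywhere. Set
$$
\cX_\sigma=\begin{cases}B^{\sigma/2},&\ell(\sigma)=0,\\ W^{\sigma/2,2},&\ell(\sigma)\ge1,\end{cases}
\qquad
e_\sigma(t)=\begin{cases}t^{2+\sigma/\alpha},&\ell(\sigma)\le1,\\ t^{2+\sigma/\alpha}\log(1/t),&\ell(\sigma)=2.\end{cases}
$$

Third, for $\sigma>0$ let
\begin{equation}\label{Rsigma}
R_\sigma(t)=T_V(t)+t\int Vdx-\sum\frac{(-1)^k}{k!}t^{k+\mu/\alpha}\Big(a_{k,\mu}(V)+\frac{b_{k,\mu}(V)}\alpha\log t\Big),
\end{equation}
the sum being over all $k\ge2$ and $\mu\in\Lambda$ with $\mu<\sigma$ and $\mu+(k-2)\alpha\le\sigma$. We say that \emph{the expansion of order $\sigma$ holds} if the coefficients in this finite sum exist and $R_\sigma(t)=\cO(e_\sigma(t))$ as $t\downarrow0$.

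\begin{theorem}\label{thm2}
Let $0<\alpha\le2$, $\sigma>0$ and $V\in L^1\cap L^\infty\cap\cX_\sigma$. Then the expansion of order $\sigma$ holds, and
\begin{equation}\label{mainbound}
|R_\sigma(t)|\le C_{d,\alpha,\sigma}\,e^{\|V\|_\infty}\|V\|_{\cX_\sigma}^2\,e_\sigma(t),\qquad0<t\le1/2 .
\end{equation}
In particular, if $\sigma_V=\infty$ there is a complete expansion
\begin{equation}\label{complete}
Tr(e^{-tH}-e^{-tH_0})\sim t^{-d/\alpha}\sum_{k\ge1,\,j\ge0}c_{k,j}t^{k+2j/\alpha}+\sum_{n\ge4}(c_n'+c_n''\log t)t^n ,
\end{equation}
which has no logarithms if $\Lambda_0$ is empty, for instance if $\alpha$ is irrational.
\end{theorem}

The first term of the second sum is computed in Remark \ref{explicit}. The next theorem says to what extent the hypothesis $V\in\cX_\sigma$ is necessary.

\begin{theorem}\label{thm3}
(i) Let $V\in L^1\cap L^\infty$ and suppose that the expansion of order $\sigma$ holds. Then either $V\in\cX_\sigma$, or else $\sigma_V\le\sigma$ and $\cM(\sigma_V)=0$.

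(ii) $\cM$ has no zeros in $[0,d+2\alpha]$, and none in $[0,\infty)$ if $\alpha\in\{1,2\}$. Hence, if $\sigma\le d+2\alpha$ or $\alpha\in\{1,2\}$, the expansion of order $\sigma$ holds for $V\in L^1\cap L^\infty$ if and only if $V\in\cX_\sigma$.

(iii) If $\alpha\notin\{1,2\}$, then $\cM$ has infinitely many positive zeros. For each of them, say $z_0$, there are $V\in L^1\cap L^\infty$ with $\sigma_V=z_0$ and $\sigma>z_0$ such that the expansion of order $\sigma$ holds, although $V\notin\cX_\sigma$.
\end{theorem}

In Theorem \ref{thm3} the coefficients are prescribed, while in \cite{SmiZwo} the mere existence of an expansion suffices. For $\alpha=2$ it suffices in our class of potentials too (Remark \ref{brownian}). For $\alpha<2$ it does not.

\begin{theorem}\label{thm4}
For every $0<\alpha<2$ there is $V\in L^1\cap L^\infty$ with $\sigma_V<\infty$ whose heat trace has a complete expansion of the form \eqref{complete}, with no logarithms if $\Lambda_0$ is empty.
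\end{theorem}

Our example does not have compact support, and we do not know whether there is one that does. Theorem \ref{thm1} is proved in \S\ref{sec3}, Theorem \ref{thm2} in \S\ref{sec4}, and Theorems \ref{thm3} and \ref{thm4} in \S\ref{sec5}.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[Proof of (i)]
Let $g(a)=\int_0^1(1-s)e^{-sa}ds>0$, so that $e^{-a}-1+a=a^2g(a)$. Since $\int E\,\oV dx=\int Vdx$, the expression under the limit in \eqref{twoterm} equals
\begin{equation}\label{gint}
\int E\big[\oV^2g(t\oV)\big]dx .
\end{equation}
By the continuity of translations, $\oV\to V$ in $L^1(dx\otimes P)$, and also in $L^2(dx\otimes P)$ if $V\in L^2$. In particular $g(t\oV)\to1/2$ in measure. By Fatou's lemma the lower limit of \eqref{gint} is at least $\frac12\int V^2dx$, which settles the case $V\notin L^2$.

Let $V\in L^2$. Since $g$ is bounded on $[-1,\infty)$, the part of \eqref{gint} where $t\oV\ge-1$ tends to $\frac12\int V^2dx$. For the other part we need an exponential moment. The Cauchy--Schwarz inequality and the invariance of the bridge under time reversal give, for small $t$ and all $x$,
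\begin{equation}\label{khas}
Ee^{-2t\oV(x)}\le E^t_{x,x}e^{4\int_0^{t/2}V_-(X_s)ds}\le\frac{p_{t/2}(0)}{p_t(0)}E^xe^{4\int_0^{t/2}V_-(X_s)ds}\le C .
\end{equation}
The last step is Khas'minskii's lemma: if $W\ge0$ and $\sup_xE^x\int_0^tW(X_s)ds\le1/2$, then $\sup_xE^x\exp\int_0^tW(X_s)ds\le2$.

The measure $\int P^t_{x,x}\,dx$ on loops is invariant under rotations of time, because its finite dimensional densities are cyclic products of transition densities. These rotations do not change $\oV$. Using $\oV^2\le\int_0^1V(x+\ep Y_u)^2du$ and $g(a)\le e^{-a}$ for $a<0$, we obtain
\begin{align*}
\int E\big[\oV^2g(t\oV);\,t\oV<-1\big]dx&\le\int V(x)^2E\big[e^{-t\oV};\,t\oV<-1\big]dx\\
&\le C\int V(x)^2P\big(t\oV(x)<-1\big)^{1/2}dx .
\end{align*}
Since $\int P(t\oV(x)<-1)dx\le t\|V\|_1$, this tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
The nonnegativity of the left side of \eqref{deficit} is the Golden--Thompson inequality. We quantify Symanzik's proof of it by Jensen's inequality \cite{Sym}. By Taylor's formula for $v\mapsto e^{-tv}$ at $\oV$, the difference
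$\int_0^1e^{-tV(x+\ep Y_u)}du-e^{-t\oV}$ lies between the two numbers
$$
\frac{t^2}2e^{\pm t\|V\|_\infty}\Big(\int_0^1V(x+\ep Y_u)^2du-\oV^2\Big).
$$
Integrating with respect to $dx\otimes P$ and using \eqref{I2} gives \eqref{deficit}.

From now on we write $\kappa(r)=r\wedge r^{-1}$. Summation over dyadic intervals shows that for every $\delta>0$,
\begin{equation}\label{dyadic}
\int_0^\infty(\ep r)^\sigma\kappa(\ep r)^\delta\rho(dr)\le C_{\sigma,\delta}\,\ep^\sigma\|V\|_{B^{\sigma/2}}^2 .
\end{equation}
Take $\sigma<\gamma<2\wedge\sigma_0$. By \eqref{moments}, $1-\Phi(r)\le C(1\wedge r^\gamma)$, so \eqref{dyadic} gives the ``if'' part of (iii). By \eqref{decay}, $1-\Phi\ge1/2$ on some half-line $[r_0,\infty)$. The integral on the right of \eqref{deficit} is thus at least $\frac12\rho([r_0/\ep,\infty))$, which gives the ``only if'' part.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

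We start from the Fourier representation of $I_k$ used in \cite{BanSaB,Acu}. Fix $k\ge2$, write $\eta=(\eta_1,\dots,\eta_{k-1})\in(\bR^d)^{k-1}$, and set $\eta_0=\eta_k=0$. Let $f_1,\dots,f_k$ be Schwartz functions, or integrable functions with compactly supported Fourier transforms. For continuous $F$ of polynomial growth put
$$
J[F](f_1,\dots,f_k)=(2\pi)^{-d(k-1)}\int F(\eta)\prod_{i=1}^k\widehat f_i(\eta_{i-1}-\eta_i)\,d\eta ,
$$
and $J[F](f)=J[F](f,\dots,f)$. For $F(\eta)=\exp(i\sum_{n<k}\eta_n\cdot(x_{n+1}-x_n))$ this equals $\int\prod_nf_n(x+x_n)dx$.

Let $u_1<\dots<u_k$ be the order statistics of $k$ independent uniform variables on $[0,1]$, independent of $Y$. Put $s_i=u_{i+1}-u_i$ for $i<k$ and $s_k=1-\sum_{i<k}s_i$, and let $\nu_k$ be the law of $s$. Given the $u_i$, the increments $Y_{u_{i+1}}-Y_{u_i}$ have joint density $p_1(0)^{-1}p_{s_k}(\sum y_i)\prod_{i<k}p_{s_i}(y_i)$. Writing $p_{s_k}$ as a Fourier integral, we find that their characteristic function is
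\begin{equation}\label{Fk}
F_k(\eta)=\frac1{(2\pi)^dp_1(0)}\int\!\!\int_{\bR^d}\exp\Big(-\sum_{i=1}^ks_i|\xi+\eta_i|^\alpha\Big)d\xi\,\nu_k(ds).
\end{equation}
Therefore, for $f$ as above,
\begin{equation}\label{IJ}
I_k(\ep,f)=J[F_k(\ep\,\cdot)](f).
\end{equation}
Note that $F_2(\eta)=\Phi(|\eta|)$.

For $\alpha<2$ the function $F_k$ is not smooth, and Taylor's formula stops at order $\sigma_0$. We expand it instead in the Banach algebra $\cA$ of Fourier transforms of finite complex measures, normed by total variation. This norm dominates the supremum norm and does not increase under composition with affine maps, and $\|F_k\|_\cA=1$. For $\chi\in C_c^\infty$, the norm $\|\chi F\|_\cA$ is controlled by the suprema of finitely many derivatives of $F$ on the support of $\chi$. Moreover $\chi_0(\zeta)|\zeta|^\alpha\in\cA$ for $\chi_0\in C_c^\infty(\bR^d)$, since its smooth dyadic piece at $|\zeta|\approx2^{-j}$ has norm $\cO(2^{-j\alpha})$. Finally, H\"older's inequality gives, for any two indices $m\ne n$,
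\begin{equation}\label{holder}
|J[F](f_1,\dots,f_k)|\le\|F\|_\cA\|f_m\|_2\|f_n\|_2\prod_{i\ne m,n}\|f_i\|_\infty .
\end{equation}

\begin{lemma}\label{symbol}
There are functions $A_{k,\mu},B_{k,\mu}$, $\mu\in\Lambda$, locally in $\cA$, with $B_{k,\mu}=0$ for $\mu\notin\Lambda_0$ and
\begin{equation}\label{homog}
A_{k,\mu}(\lambda\eta)=\lambda^\mu\big(A_{k,\mu}(\eta)+B_{k,\mu}(\eta)\log\lambda\big),\qquad\lambda>0,
\end{equation}
which have the following property. If $0<\sigma\notin\Lambda$ and $F_{k,\sigma}=F_k-\sum_{\mu<\sigma}A_{k,\mu}$, then for some $\delta>0$ and every $\chi\in C_c^\infty$,
\begin{equation}\label{symbolbound}
\|\chi\,F_{k,\sigma}(\lambda\,\cdot)\|_\cA\le C_\chi\lambda^\sigma\kappa(\lambda)^\delta,\qquad\lambda>0 .
\end{equation}
In particular, $|F_{k,\sigma}(\eta)|\le C|\eta|^\sigma\kappa(|\eta|)^\delta$.
\end{lemma}

\begin{proof}
Choose $r_0\ge1$ such that all $|\eta_i|<r_0/2$ on the support of $\chi$, and let $0<\lambda\le1$. Up to a constant factor, $F_k(\lambda\eta)$ equals
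\begin{equation}\label{scaled}
\lambda^d\int\!\!\int_{\bR^d}e^{-\lambda^\alpha q}\,d\xi\,\nu_k(ds),\qquad q=\sum_{i=1}^ks_i|\xi+\eta_i|^\alpha .
\end{equation}

\emph{The region $|\xi|\le r_0$.} On the support of $\chi$ we may replace $|\zeta|^\alpha$ in $q$ by $\chi_0(\zeta)|\zeta|^\alpha$, where $\chi_0=1$ for $|\zeta|\le2r_0$. Then $q$ is a bounded continuous function of $(\xi,s)$ with values in $\cA$. After multiplication by $\chi$, this region therefore contributes a series in the powers $\lambda^{d+n\alpha}$, $n\ge0$, which converges in $\cA$.

\emph{The region $|\xi|>r_0$.} In polar coordinates this contributes
\begin{equation}\label{outer}
\lambda^d\int_{r_0}^\infty g\big((\lambda r)^\alpha,\eta/r\big)r^{d-1}dr,\qquad
g(\tau,\zeta)=\int\!\!\int_{S^{d-1}}e^{-\tau\sum s_i|\omega+\zeta_i|^\alpha}d\omega\,\nu_k(ds).
\end{equation}
For $\tau\ge0$ and $|\zeta_i|\le1/2$, the function $g$ is smooth, has bounded derivatives of every order, and is even in $\zeta$. Write its Taylor expansion in $\zeta$ as $g=\sum_{j<m}g_j+\tilde g_m$. Here $g_j$ is $e^{-\tau}$ times a polynomial in $(\tau,\zeta)$ which is homogeneous of degree $2j$ in $\zeta$. Its contribution to \eqref{outer} is
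$$
\lambda^{2j}\int_{\lambda r_0}^\infty g_j(r^\alpha,\eta)\,r^{d-1-2j}dr .
$$
Split this integral at $r=r_0$, and on $(\lambda r_0,r_0)$ expand $g_j$ in powers of $r^\alpha$. We obtain a term $\lambda^{2j}$ and a convergent series in the powers $\lambda^{d+n\alpha}$, $n\geq 0$, in which $\lambda^{2j}\log\lambda$ takes the place of $\lambda^{d+n\alpha}$ if $d+n\alpha=2j$. The coefficients are polynomials in $\eta$ of degree $2j$.

For every $n$ and every multi-index $\mathbf b$ we have
$$
\big|\partial_\eta^{\mathbf b}\big[(\partial_\tau^n\tilde g_m)(\tau,\eta/r)\big]\big|\le Cr^{-2m},
$$
uniformly in $\tau\ge0$, $r\ge r_0$ and $\eta\in\operatorname{supp}\chi$. Taylor's formula in $\tau$ now gives, in $\cA$,
$$
\chi\,\tilde g_m\big((\lambda r)^\alpha,\cdot/r\big)=\sum_{n<n_0}\frac{(\lambda r)^{n\alpha}}{n!}\,\chi\,(\partial_\tau^n\tilde g_m)(0,\cdot/r)+\cO\big((\lambda r)^{n_0\alpha}r^{-2m}\big).
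$$
Given $n_0$, take $2m>d+n_0\alpha$. Then every term is integrable against $r^{d-1}dr$. So $\tilde g_m$ contributes the powers $\lambda^{d+n\alpha}$, $n<n_0$, and an error $\cO(\lambda^{d+n_0\alpha})$.

\emph{Conclusion.} As $n_0$ is arbitrary, we have shown that
$$
\chi F_k(\lambda\,\cdot)\sim\sum_\mu\lambda^\mu\chi\,(A_{k,\mu}+B_{k,\mu}\log\lambda)\quad\text{in }\cA,\qquad\lambda\downarrow0 .
$$
Here $\mu$ runs over the union of $2\bN_0$ and $d+\alpha\bN_0$, with logarithms only on their intersection. But $F_k$ is an even characteristic function, and by \eqref{moments} it equals an even polynomial up to $\cO(|\eta|^\gamma)$, for every $\gamma<\sigma_0$. By the uniqueness of asymptotic expansions, below $\sigma_0$ there are only even powers and no logarithms. This leaves $\Lambda$ and $\Lambda_0$. Uniqueness also shows that the coefficients do not depend on $\chi$ and satisfy \eqref{homog}. This proves \eqref{symbolbound} for $\lambda\le1$. For $\lambda\ge1$ it follows from \eqref{homog} and $\|F_k(\lambda\,\cdot)\|_\cA=1$.
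\end{proof}

The lemma and \eqref{IJ} prove \eqref{Ikexp} when $\widehat V$ has compact support or $V\in\mathcal S(\bR^d)$, with $a_{k,\mu}(V)=J[A_{k,\mu}](V)$ and $b_{k,\mu}(V)=J[B_{k,\mu}](V)$. The next lemma treats rough potentials. For $\alpha=2$ and integer smoothness, bounds of this shape were proved in \cite{SmiZwo} by the Gagliardo--Nirenberg inequalities. We use a Littlewood--Paley decomposition.

\begin{lemma}\label{multi}
Let $k\ge2$, $0<\sigma\notin\Lambda$ and $V\in L^1\cap L^\infty\cap B^{\sigma/2}$. Then $a_{k,\mu}(V)$ and $b_{k,\mu}(V)$ exist for $\mu<\sigma$, and
$$
\Big|I_k(\ep,V)-\sum_{\mu<\sigma}\ep^\mu\big(a_{k,\mu}(V)+b_{k,\mu}(V)\log\ep\big)\Big|\le C\ep^\sigma\|V\|_\infty^{k-2}\|V\|_{B^{\sigma/2}}^2 .
$$
\end{lemma}

\begin{proof}
Put $J_0[F]=J[F](S_0V)$ and $J_j[F]=J[F](S_jV)-J[F](S_{j-1}V)$ for $j\ge1$. Let $\chi\in C_c^\infty$ equal $1$ where all $|\eta_i|\le2k$. We claim that for $F$ locally in $\cA$,
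\begin{equation}\label{block}
|J_j[F]|\le C2^{-j\sigma}\|\chi F(2^j\cdot)\|_\cA\|V\|_\infty^{k-2}\|V\|_{B^{\sigma/2}}^2,\qquad j\ge0 .
\end{equation}
All the arguments have spectrum in $|\xi|\le2^{j+1}$. So $F$ may be replaced by $\chi(2^{-j}\cdot)F$, whose norm is $\|\chi F(2^j\cdot)\|_\cA$. For $j=0$ the claim now follows from \eqref{holder}.

For $j\ge1$, write $J_j[F]$ as a telescoping sum of $k$ terms. In each, one argument is $(S_j-S_{j-1})V$, with spectrum in $|\xi|\ge2^{j-1}$, and the others are $S_jV$ or $S_{j-1}V$. Fix an integer $c$ with $2^c\ge4k$, and split each of the others into $S_{j-c}V$ and a rest with spectrum in $|\xi|\ge2^{j-c}$. The term with $k-1$ arguments $S_{j-c}V$ vanishes, because the $k$ frequencies add up to $0$ and $(k-1)2^{j-c+1}<2^{j-1}$. Every other term has two arguments with spectrum in $|\xi|\ge2^{j-c}$, each of $L^2$ norm at most $C\rho([2^{j-c},\infty))^{1/2}$. All arguments are bounded by $C\|V\|_\infty$. Thus \eqref{holder} gives \eqref{block}.

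By \eqref{homog}, which also shows that $B_{k,\mu}$ is homogeneous of degree $\mu$, the norms of $\chi A_{k,\mu}(2^j\cdot)$ and $\chi B_{k,\mu}(2^j\cdot)$ are $\cO((1+j)2^{j\mu})$. Hence the series $a_{k,\mu}(V)=\sum_jJ_j[A_{k,\mu}]$ and $b_{k,\mu}(V)=\sum_jJ_j[B_{k,\mu}]$ converge for $\mu<\sigma$. Since $S_jV\to V$ in $L^k$, we have $I_k(\ep,S_jV)\to I_k(\ep,V)$. The difference to be estimated is therefore $\sum_jJ_j[F_{k,\sigma}(\ep\,\cdot)]$. It remains to apply \eqref{block}, \eqref{symbolbound} and
$$
\sum_{j\ge0}2^{-j\sigma}(2^j\ep)^\sigma\kappa(2^j\ep)^\delta\le C\ep^\sigma .\qedhere
$$
\end{proof}

We look more closely at $k=2$. By Lemma \ref{symbol}, $\Phi(r)\sim\sum_{\mu\in\Lambda}r^\mu(a_\mu+b_\mu\log r)$ as $r\downarrow0$. Splitting \eqref{Mellin} at $r=1$, we see that $\cM$ is meromorphic in $\Re z>-\alpha$, with poles only in $\Lambda$ and principal parts
\begin{equation}\label{principal}
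\frac{a_\mu}{\mu-z}-\frac{b_\mu}{(\mu-z)^2}.
\end{equation}
This proves what was said about $\ell$ in \S2. It also shows that for every $V$,
\begin{equation}\label{vanish}
b_{2,\mu}(V)=0\ \text{ if }\ell(\mu)\le1,\qquad a_{2,\mu}(V)=0\ \text{ if }\ell(\mu)=0 .
\end{equation}
For any $\sigma>0$ let $\Phi_\sigma(r)=\Phi(r)-\sum_{\mu<\sigma}r^\mu(a_\mu+b_\mu\log r)$. For some $\delta>0$ we have $|\Phi_\sigma(r)|\le Cr^{\sigma-\delta}$ when $r\ge1$, while for $r\le1$,
\begin{equation}\label{Phisigma}
|\Phi_\sigma(r)|\le C\begin{cases}r^{\sigma+\delta},&\ell(\sigma)=0,\\ r^\sigma,&\ell(\sigma)=1,\\ r^\sigma\log(e/r),&\ell(\sigma)=2.\end{cases}
\end{equation}
For $z>\mu$ the integral $\int_1^\infty r^{\mu-z-1}(a_\mu+b_\mu\log r)dr$ is the negative of \eqref{principal}. Hence
\begin{equation}\label{Mellin2}
\cM(z)=\int_0^\infty\Phi_\sigma(r)r^{-z-1}dr
\end{equation}
for $\sigma-\delta<z<\sigma$, and also for $z=\sigma$ if $\ell(\sigma)=0$. Finally, when the coefficients exist, put
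$$
Q_\sigma(\ep)=I_2(\ep,V)-\sum_{\mu<\sigma}\ep^\mu\big(a_{2,\mu}(V)+b_{2,\mu}(V)\log\ep\big).
$$
If $\sigma\le\sigma_V$ they do exist, by dominated convergence, and
\begin{equation}\label{Q}
Q_\sigma(\ep)=\int_0^\infty\Phi_\sigma(\ep r)\rho(dr),\qquad\ep>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
For later use, assume at first only that $V\in L^1\cap L^\infty$ and $\sigma<\sigma_V+\alpha$. By \eqref{I2}, the terms of \eqref{series} with $(k-2)\alpha>\sigma$ add up to at most $e^{\|V\|_\infty}\|V\|_2^2\,t^{2+\sigma/\alpha}$ in absolute value, for $t\le1$. For each of the other $k\ge3$, choose $\sigma'$ with $\sigma-(k-2)\alpha<\sigma'<\sigma\wedge\sigma_V$ and with no point of $\Lambda$ in $(\sigma-(k-2)\alpha,\sigma']$. Apply Lemma \ref{multi} with $\sigma'$. It follows that the coefficients with $k\ge3$ in \eqref{Rsigma} exist and that, if those with $k=2$ exist too,
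\begin{equation}\label{reduction}
R_\sigma(t)=\frac{t^2}2Q_\sigma(\ep)+\cO(t^{2+\sigma/\alpha})\qquad\text{whenever }\sigma<\sigma_V+\alpha .
\end{equation}

Now let $V\in\cX_\sigma\subset B^{\sigma/2}$. Then $\sigma\le\sigma_V$, and the constant in \eqref{reduction} is at most $Ce^{\|V\|_\infty}\|V\|_{\cX_\sigma}^2$. We estimate $Q_\sigma$ by \eqref{Q} and \eqref{Phisigma}. If $\ell(\sigma)=0$, \eqref{dyadic} gives $|Q_\sigma(\ep)|\le C\ep^\sigma\|V\|^2_{\cX_\sigma}$. If $\ell(\sigma)=1$, the same bound follows from $|\Phi_\sigma(r)|\le Cr^\sigma$. If $\ell(\sigma)=2$, we use $|\Phi_\sigma(\ep r)|\le C\ep^\sigma\log(e/\ep)(1+r^\sigma)$ for $\ep\le1$. This proves \eqref{mainbound}.

To get \eqref{complete}, multiply by $p_t(0)=t^{-d/\alpha}p_1(0)$. The exponent $\mu=d+n\alpha$, $n\ge2$, then produces the integer power $t^{k+n}$.
\end{proof}

\begin{remark}\label{explicit}\normalfont
Let $M(z)=\int_0^1E|Y_u|^zdu$. For $0<z<1$, formula \eqref{Mellin2} reads $\cM(z)=\int_0^\infty(\Phi(r)-1)r^{-z-1}dr$. The classical identity
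$$
\int_{\bR^d}\frac{\cos(\xi\cdot y)-1}{|\xi|^{d+z}}\,d\xi=\frac{\pi^{d/2}\Gamma(-\frac z2)}{2^z\Gamma(\frac{d+z}2)}|y|^z
$$
and analytic continuation then give
\begin{equation}\label{MM}
\cM(z)=\frac{\Gamma(\frac d2)\Gamma(-\frac z2)}{2^{z+1}\Gamma(\frac{d+z}2)}\,M(z),\qquad0<\Re z<\sigma_0 .
\end{equation}
We use this formula to continue $M$ meromorphically to $\Re z>0$.

Let $\alpha<2$. By \eqref{tail}, $\int_0^1p_u(y)p_{1-u}(y)du\sim\frac16c_{d,\alpha}^2|y|^{-2d-2\alpha}$ at infinity. With $\omega_d=2\pi^{d/2}/\Gamma(d/2)$, it follows that
\begin{equation}\label{firstpole}
\lim_{z\uparrow\sigma_0}(\sigma_0-z)M(z)=\frac{\omega_dc_{d,\alpha}^2}{6p_1(0)} .
\end{equation}
Compare this with \eqref{principal}. If $d+2\alpha$ is not an even integer, the pair $(k,\mu)=(2,\sigma_0)$ contributes to \eqref{complete} the non-local term
$$
\frac{\pi^{d/2}\,\Gamma(-\frac d2-\alpha)\,c_{d,\alpha}^2}{12\cdot2^{d+2\alpha}\,\Gamma(d+\alpha)}\,\big\|(-\Delta)^{(d+2\alpha)/4}V\big\|_2^2\;t^4 .
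$$
If $d+2\alpha$ is even, then $\ell(\sigma_0)=2$ and a nonzero multiple of the same squared norm multiplies $t^4\log t$. In both cases the part of the expansion of $T_V$ that is quadratic in $V$ is not a series in the powers $t^{2+2j/\alpha}$. So the question in \cite{Acu} has a negative answer for every $d$ and every $\alpha<2$.
\end{remark}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec5}

As in \cite{SmiZwo}, the regularity is read off from the quadratic term. The argument there uses the constant sign of the Taylor remainders of $e^{-s}$. Our $\Phi_\sigma$ may change sign, and we rely instead on Landau's theorem \cite[Ch.~II, Theorem 5b]{Wid}: the Laplace transform of a positive measure on $[0,\infty)$ is singular at its abscissa of convergence, if this is finite. Let
$$
D(z)=\int_0^\infty r^z\rho(dr).
$$
Since $\widehat V$ is bounded, $D$ is analytic for $-d<\Re z<\sigma_V$. By Landau's theorem it is singular at $\sigma_V$ if $\sigma_V<\infty$. By \eqref{I2} and Fubini's theorem,
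\begin{equation}\label{product}
\int_0^\infty I_2(\ep,V)\ep^{-z-1}d\ep=\cM(z)D(z),\qquad-(\alpha\wedge d)<\Re z<0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
If $\sigma_V>\sigma$, then $V\in\cX_\sigma$. So assume that $\sigma_V\le\sigma$ and that $\sigma_V$ is not a zero of $\cM$.

Suppose that $\sigma_V<\sigma$, and choose $\sigma'\notin\Lambda$ with $\sigma_V<\sigma'<\sigma\wedge(\sigma_V+\alpha)$. The expansion of order $\sigma$ implies that of order $\sigma'$, so $Q_{\sigma'}(\ep)=\cO(\ep^{\sigma'})$ by \eqref{reduction}. Hence the left side of \eqref{product} continues meromorphically up to $\Re z<\sigma'$. By \eqref{vanish}, its pole at $\sigma_V$ has order at most $\ell(\sigma_V)$. Dividing by $\cM$, we continue $D$ analytically to a neighborhood of $\sigma_V$, which is a contradiction.

Thus $\sigma_V=\sigma$, and \eqref{Q} holds. By \eqref{reduction}, $Q_\sigma(\ep)=\cO(\ep^\sigma)$ as $\ep\downarrow0$, with an extra factor $\log(1/\ep)$ if $\ell(\sigma)=2$. Since $I_2$ is bounded, $Q_\sigma(\ep)=\cO(\ep^{\sigma-\delta})$ as $\ep\to\infty$. If $\ell(\sigma)\ge1$, then \eqref{Mellin2} and \eqref{Q} give
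$$
\cM(z)D(z)=\int_0^\infty Q_\sigma(\ep)\ep^{-z-1}d\ep=\cO\big((\sigma-z)^{-\ell(\sigma)}\big),\qquad z\uparrow\sigma .
$$
So $D(z)$ stays bounded as $z\uparrow\sigma$, and $V\in W^{\sigma/2,2}$ by Fatou's lemma.

Let $\ell(\sigma)=0$ and put $f(v)=v^{-\sigma}\Phi_\sigma(v)/\cM(\sigma)$. Then $|f|\le C\kappa^\delta$ and $\int_0^\infty f(v)\,dv/v=1$. Choose $0<\theta<\sigma$ so small that $\int_0^\infty(\kappa^{-\theta}-1)|f|\,dv/v\le1/2$. Since $|\kappa(av)^\theta\kappa(a)^{-\theta}-1|\le\kappa(v)^{-\theta}-1$, we get
$$
\int_0^\infty\kappa(av)^\theta f(v)\frac{dv}v\ge\frac12\kappa(a)^\theta,\qquad a>0 .
$$
For every $N>0$ we obtain, by Fubini's theorem, which applies because $D(\sigma-\theta)<\infty$,
$$
\frac12\int_0^\infty r^\sigma\kappa(N/r)^\theta\rho(dr)\le\frac1{\cM(\sigma)}\int_0^\infty\kappa(N\ep)^\theta\,\frac{Q_\sigma(\ep)}{\ep^\sigma}\,\frac{d\ep}\ep\le C .
$$
Here $C$ does not depend on $N$, as $\ep^{-\sigma}Q_\sigma(\ep)$ is bounded on $(0,\infty)$. Hence $\rho([N,2N])\le CN^{-\sigma}$ and $V\in B^{\sigma/2}$.
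\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
$\cM$ has a pole at $0$, and by \eqref{MM} it has no zeros in $(0,\sigma_0)$. This settles $\alpha=2$. For $\alpha<2$ the point $\sigma_0$ is a pole, by \eqref{firstpole}.

Let $\alpha=1$, and let $Z_1,Z_2$ be independent gamma variables of shape $(d+1)/2$. Then
$$
p_u(y)=\frac{cu}{(u^2+|y|^2)^{(d+1)/2}}=cu|y|^{-d-1}Ee^{-u^2Z_1/|y|^2}.
$$
Integrating first in $y$, we find for $0<z<d+2$, with a constant $c'>0$,
$$
M(z)=c'\,\Gamma\Big(\frac{d+2-z}2\Big)\int_0^1u(1-u)E\big(u^2Z_1+(1-u)^2Z_2\big)^{(z-d-2)/2}du .
$$
The last integral is finite for these $z$, and clearly also for $z\ge d+2$. It is therefore analytic in $\Re z>0$ and positive on the real axis. As the gamma function has no zeros, $\cM$ has no positive zeros.
\end{proof}

\begin{remark}\label{brownian}\normalfont
Let $\alpha=2$, $V\in L^1\cap L^\infty$, and suppose that $T_V$ equals some polynomial up to $\cO(t^{2+\sigma/2})$. All the exponents $k+\mu/2$ are integers and every point of $\Lambda=2\bN_0$ is a pole of $\cM$. So the argument with Landau's theorem does not need the values of the coefficients, and it gives $\sigma_V\ge\sigma$. Theorem \ref{thm2} at lower orders then identifies the coefficients of degree below $2+\sigma/2$, and Theorem \ref{thm3} gives $V\in\cX_\sigma$. This extends the characterization in \cite{SmiZwo} to fractional orders and to potentials without compact support.
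\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}(iii)]
We determine the behavior of $M$ for large real arguments. Let $G=\int_0^\infty e^{-t}p_t\,dt$. For $0<\Re w<\alpha$ we have the well-known formula
$$
E^0|X_1|^w=\frac{2^w\Gamma(\frac{d+w}2)\Gamma(1-\frac w\alpha)}{\Gamma(\frac d2)\Gamma(1-\frac w2)},
$$
which follows by subordination from the moments of the stable subordinator; see \cite[\S2]{Acu}. By scaling and the reflection formula,
\begin{equation}\label{K}
K(w):=\int|x|^wG(x)dx=\frac2{\alpha\Gamma(\frac d2)}\,L(w)\,\frac{\sin(\pi w/2)}{\sin(\pi w/\alpha)},
\end{equation}
where $L(w)=2^w\Gamma(\frac{d+w}2)\Gamma(1+\frac w2)$. We use \eqref{K} to continue $K$ to $\Re w>0$. Its poles there are simple and lie in $\alpha\bZ$, and it decays exponentially in vertical strips.

Since $G^2=\int_0^\infty te^{-t}\int_0^1p_{tu}p_{t(1-u)}\,du\,dt$, scaling gives, for $0<\Re w<2\alpha$,
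$$
N(w):=\omega_d\int|x|^{d+w}G(x)^2dx=\omega_d\,p_1(0)\,\Gamma(2+w/\alpha)\,M(d+w).
$$
The right side continues $N$ meromorphically. In the same strip, Parseval's formula for the Mellin transform gives
$$
N(w)=\frac1{2\pi i}\int_{\Re v=\Re w/2}K(v)K(w-v)\,dv .
$$
Continue this identity to the right through the half-plane $\Im w>0$. When $\Re w$ passes $2n\alpha$, the poles $v=n\alpha$ and $v=w-n\alpha$ cross the line of integration in opposite directions, and their residues are opposite. Thus for real $w>0$, $w\notin\alpha\bZ$,
\begin{equation}\label{N}
N(w)=\frac1{2\pi}\int_\bR\big|K(\tfrac w2+iy)\big|^2dy-2\sum_{1\le n<w/(2\alpha)}K(w-n\alpha)\operatorname*{Res}_{v=n\alpha}K(v).
\end{equation}
With $x=w/2$ we have $|L(x+iy)|\le L(x)$. As $\alpha<2$, the integral in \eqref{N} is at most
$$
CL(x)^2\int_\bR\frac{e^{\pi|y|}\,dy}{\sin^2(\pi x/\alpha)+\sinh^2(\pi y/\alpha)}\le\frac{CL(x)^2}{|\sin(\pi x/\alpha)|}\le\frac{2CL(w/2)^2}{|\sin(\pi w/\alpha)|}.
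$$
Insert \eqref{K} into the sum in \eqref{N}. For a suitable constant $c>0$, the function $h(w)=-c\sin(\pi w/\alpha)N(w)$ satisfies
\begin{gather*}
h(w)=\sum_{1\le n<w/(2\alpha)}h_n(w)+\cO\big(L(w/2)^2\big),\\
h_n(w)=L(n\alpha)L(w-n\alpha)\sin\frac{\pi n\alpha}2\,\sin\frac{\pi(w-n\alpha)}2 .
\end{gather*}
In particular $h$, being meromorphic and locally bounded on $(0,\infty)$, is continuous there.

By Stirling's formula, $L(w-a)\sim w^{-a}L(w)$ as $w\to\infty$ for fixed $a$. Since $L$ is log-convex, $a\mapsto L(a)L(w-a)$ decreases on $[0,w/2]$. Fix $n_0\ge3+1/\alpha$. For large $w$, each of the $\cO(w)$ terms with $n\ge n_0$, and also $L(w/2)^2$, is at most $L(n_0\alpha)L(w-n_0\alpha)$ in absolute value. Therefore
\begin{equation}\label{h}
h(w)=h_1(w)+h_2(w)+\cO\big(w^{-3\alpha}L(w)\big),\qquad w\to\infty .
\end{equation}
It follows that $h(w)/L(w-\alpha)$ is a positive constant times $\sin(\pi(w-\alpha)/2)+\cO(w^{-\alpha})$. So $h$ has real zeros $w_j=\alpha+2j+o(1)$, $j\to\infty$.

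Infinitely many $w_j$ lie outside $\alpha\bZ$. If $2/\alpha\notin\bZ$, this holds because $w_{j+1}-w_j\to2$. If $2/\alpha\in\bZ$, the only point of $\alpha\bZ$ near $w_j$ is $w=\alpha+2j$. There $h_1(w)=0$, while $|h_2(w)|\ge c'w^{-2\alpha}L(w)$ with $c'>0$, because $\sin(\pi\alpha)\sin(\pi\alpha/2)\ne0$. By \eqref{h} this point is not a zero of $h$ for large $j$. In both cases $M(d+w_j)=0$ for infinitely many $j$. Since $\alpha$ is not an integer, $d+w_j$ is not an integer for large $j$, and \eqref{MM} gives $\cM(d+w_j)=0$.

Now let $z_0$ be any positive zero of $\cM$. By (ii), $z_0>d$. So the Bessel kernel $V$ defined by $\widehat V(\xi)=(1+|\xi|^2)^{-(d+z_0)/4}$ is integrable and bounded. For this potential,
$$
\rho(dr)=\big(c''r^{-1-z_0}+f(r)\big)dr,\qquad c''>0,\quad|f(r)|\le Cr^{-1-z_0}(1\wedge r^{-2}),
$$
and $\sigma_V=z_0$. Choose $\sigma\in(z_0,z_0+\alpha)$ with no point of $\Lambda$ in $(z_0,\sigma]$. As $\ell(z_0)=0$, we have $\Phi_\sigma=\Phi_{z_0}$ and $Q_\sigma=Q_{z_0}$. By \eqref{Q}, \eqref{Mellin2} and $|\Phi_\sigma(r)|\le Cr^\sigma$,
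$$
Q_\sigma(\ep)=c''\ep^{z_0}\cM(z_0)+\int_0^\infty\Phi_\sigma(\ep r)f(r)dr=\cO(\ep^\sigma).
$$
By \eqref{reduction}, the expansion of order $\sigma$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The potential will be a sum of distant bumps. Fix an integer $q\ge2$. If $\alpha$ is rational, choose it so that $q\alpha$ is an even integer and $q\alpha\ge d+2\alpha$. Then none of the numbers $z_k=(qk-1)\alpha$, $k\ge2$, is an even integer. Take a real $U\in C_c^\infty$, $U\ne0$, and put
$$
\lambda_n=n^{-1/(d+\alpha)},\qquad U_n(x)=\lambda_n^{q\alpha}U(x/\lambda_n),\qquad V=\sum_{n\ge1}U_n(\cdot-x_n),
$$
where the $x_n$ are so far apart that the supports are disjoint. Then $V\in L^1\cap L^\infty$. Moreover $\sigma_V<\infty$, since $\sum_n\|\nabla^mU_n\|_2^2=\|\nabla^mU\|_2^2\sum_n\lambda_n^{2q\alpha+d-2m}$ diverges for large $m$.

We first expand $\sum_nI_k(\ep,U_n)=\sum_n\lambda_n^{qk\alpha+d}I_k(\ep/\lambda_n,U)$ by the Mellin transform method for harmonic sums \cite{FGD}. Let $W\in C_c^\infty$ be real. By \eqref{I2} and \eqref{product}, the integral $\tilde I_k(z,W)=\int_0^\infty I_k(\ep,W)\ep^{-z-1}d\ep$ converges absolutely for $-(\alpha\wedge d)<\Re z<0$. By \eqref{Ikexp} it continues meromorphically to the right, and is bounded in vertical strips for $|\Im z|\ge1$. Its poles lie in $\Lambda$, are at most double, and are simple outside $\Lambda_0$. From $I_k(\ep,W)=\ep^dI_k(1,W(\ep\,\cdot))$ we get
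$$
\ep\partial_\ep I_k(\ep,W)=d\,I_k(\ep,W)+\partial_sI_k(\ep,W+s\,x\cdot\nabla W)\big|_{s=0}.
$$
As $I_k$ is a polynomial in $s$ of degree at most $k$, the right side is a linear combination of functions $I_k(\ep,W')$ with $W'\in C_c^\infty$. By iteration, $\tilde I_k(z,U)$ decays faster than any power in vertical strips. For small $c>0$, Mellin inversion gives
$$
\sum_nI_k(\ep,U_n)=\frac1{2\pi i}\int_{\Re z=-c}\tilde I_k(z,U)\,\zeta\Big(1+\frac{z_k-z}{d+\alpha}\Big)\ep^zdz .
$$
The Riemann function $\zeta$ grows polynomially in vertical strips, so we may move the line arbitrarily far to the right. We obtain an expansion of the form \eqref{Ikexp} with an extra term $\ep^{z_k}$ and, if $z_k\in\Lambda$, an extra term $\ep^{z_k}\log\ep$. There is no triple pole, as $z_k\notin\Lambda_0$.

In the trace, $\ep^{z_k}$ produces the power $t^{-d/\alpha}t^{k+qk-1}$, which occurs in the first sum in \eqref{complete}. If $z_k\in\Lambda$, then $z_k=d+n\alpha$ with $n\ge2$, and the logarithmic term produces $t^{k+n}\log t$, which occurs in the second sum. In that case $d\in\alpha\bZ$, so $\alpha$ is rational and $q\alpha\in\Lambda_0$. In particular $\Lambda_0$ is not empty.

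It remains to control the interactions. Let $V_n$ be the $n$th partial sum of $V$ and
$$
\Delta_{k,n}(\ep)=I_k(\ep,V_n)-I_k(\ep,V_{n-1})-I_k(\ep,U_n).
$$
Fix $x_1,\dots,x_{n-1}$. By \eqref{IJ}, $\Delta_{k,n}$ is a finite sum of integrals $\int F_k(\ep\eta)e^{-ix_n\cdot P\eta}\varphi(\eta)d\eta$. Here $\varphi$ is a Schwartz function independent of $x_n$, and $P\eta=\sum_{i\in S}(\eta_{i-1}-\eta_i)$ for a nonempty proper subset $S$ of $\{1,\dots,k\}$, so $P$ maps onto $\bR^d$. By Lemma \ref{symbol}, $\Delta_{k,n}$ has an expansion of the form \eqref{Ikexp}. By the Riemann--Lebesgue lemma its coefficients tend to $0$ as $|x_n|\to\infty$. For $0<\sigma\notin\Lambda$, so does the supremum over $0<\ep\le1$ of $\ep^{-\sigma}$ times the absolute value of its remainder of order $\sigma$. Indeed, $\ep\mapsto\ep^{-\sigma}F_{k,\sigma}(\ep\,\cdot)\varphi$ extends to a continuous map from $[0,1]$ into $L^1$, and the Riemann--Lebesgue lemma is uniform on compact subsets of $L^1$.

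Fix positive numbers $\sigma_1<\sigma_2<\cdots$ outside $\Lambda$ tending to infinity. Choose $x_n$ inductively so that these quantities are at most $2^{-n}$ for $k\le n$, $\mu<\sigma_n$ and $\sigma\in\{\sigma_1,\dots,\sigma_n\}$. Then $\sum_n\Delta_{k,n}$ has an expansion of the form \eqref{Ikexp} for each $k$. Since $I_k(\ep,V)=\sum_nI_k(\ep,U_n)+\sum_n\Delta_{k,n}(\ep)$, the theorem follows from \eqref{series} and \eqref{I2}.
\end{proof}

\section{Extension to other L\'evy processes}

Let $X$ now be any symmetric L\'evy process whose exponent $\psi$ satisfies $e^{-t\psi}\in L^1$ for all $t>0$. Let $H_0=\psi(-i\nabla)$ and $H=H_0+V$. Formulas \eqref{trace} and \eqref{series} remain valid if $\ep Y_u$ is replaced by $X_{tu}$ under $P^t_{0,0}$. The proof of \eqref{deficit} did not use scaling. So \eqref{deficit} holds with the integral on its right side replaced by
\begin{equation}\label{Phit}
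\frac1{(2\pi)^d}\int\big(1-\Phi^t(\eta)\big)|\widehat V(\eta)|^2d\eta,\qquad\Phi^t(\eta)=\int_0^1E^t_{0,0}e^{i\eta\cdot X_{tu}}du .
\end{equation}

\begin{theorem}\label{thm5}
For every such process, \eqref{twoterm} holds for all $V\in L^1$ that are bounded below. If $p_{t/2}(0)\le Cp_t(0)$ for small $t$, it holds for all $V\in L^1$ with $V_-$ in the Kato class of $X$. For $V\in L^1\cap L^\infty$ and all $t>0$,
$$
0\le\int(e^{-tV}-1)dx-T_V(t)\le\frac{t^2e^{t\|V\|_\infty}}{2(2\pi)^d}\int\Big(1\wedge\frac{t\psi(\eta)}2\Big)|\widehat V(\eta)|^2d\eta .
$$
\end{theorem}

\begin{proof}
The L\'evy--Khintchine formula gives $\frac12\psi(\xi+\eta)+\frac12\psi(\xi-\eta)\le\psi(\xi)+\psi(\eta)$. Averaging over $\pm\eta$ and using the convexity of the exponential, we get for $0<s<t$,
\begin{equation}\label{compare}
E^t_{0,0}e^{i\eta\cdot X_s}=\frac{\int e^{-s\psi(\xi+\eta)-(t-s)\psi(\xi)}d\xi}{\int e^{-t\psi(\xi)}d\xi}\ge e^{-s\psi(\eta)} .
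\end{equation}
With \eqref{Phit} this proves the last assertion. It also shows that $X_s\to0$ in $P^t_{0,0}$-probability as $t\downarrow0$, uniformly in $s\le t$. Hence $\int E|\oV-V|^pdx\to0$ for $V\in L^p$, $p=1,2$, and the proof of Theorem \ref{thm1}(i) applies. The condition on $p_t(0)$ enters only in \eqref{khas}. This step is not needed if $V$ is bounded below, since then $t\oV\ge-1$ for small $t$.
\end{proof}

Inequality \eqref{compare} takes the place of the ``5P-inequalities'' of \cite{BanYil}, and requires no heat kernel estimates.

We end with the two examples treated in \cite{BanYil}, the sum of independent stable processes and the relativistic stable process:
\begin{equation}\label{examples}
\psi(\xi)=|\xi|^\alpha+a^\beta|\xi|^\beta,\qquad\psi(\xi)=\big(|\xi|^2+m^{2/\alpha}\big)^{\alpha/2}-m,
\end{equation}
where $0<\beta<\alpha<2$ and $a,m>0$. Put $\theta=\alpha-\beta$ in the first case and $\theta=2$ in the second, and let $\Lambda'=(2\bN_0+\theta\bN_0)\cup(d+\alpha\bN_0)$.

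\begin{theorem}\label{thm6}
Let $\psi$ be as in \eqref{examples} and let $V\in L^1\cap L^\infty$.

(i) For $0<\sigma<2\wedge(d+2\alpha)$, we have $\int(e^{-tV}-1)dx-T_V(t)=\cO(t^{2+\sigma/\alpha})$ as $t\downarrow0$ if and only if $V\in B^{\sigma/2}$.

(ii) If $0<\sigma\notin\Lambda'$ and $V\in B^{\sigma/2}$, then up to an error $\cO(t^{2+\sigma/\alpha})$ the function $t^{d/\alpha}Tr(e^{-tH}-e^{-tH_0})$ is a finite linear combination of the terms $t^{k+\mu/\alpha}$ and $t^{k+\mu/\alpha}\log t$, $k\ge1$, $\mu\in\Lambda'$. In particular it has a complete expansion if $\sigma_V=\infty$.
\end{theorem}

\begin{proof}
In the relativistic case we drop the constant $-m$ from $\psi$. This leaves $T_V$ unchanged and multiplies the trace by $e^{-mt}$, so it affects neither statement. In both cases we now have $|\xi|^\alpha\le\psi(\xi)\le C(1+|\xi|^\alpha)$, and $|\nabla\psi(\xi)|\le C|\xi|^{\alpha-1}$ for $|\xi|\ge1$. Let $t\le1$. Then $\int e^{-t\psi}d\xi$ is comparable to $\ep^{-d}$.

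(i) Comparing the equality in \eqref{compare} with \eqref{Phi} gives $\Phi^t(\eta)\le C\Phi(\ep|\eta|)$. With $A=\psi(\xi+\eta)$ and $B=\psi(\xi)$, the same equality gives
\begin{align*}
1-E^t_{0,0}e^{i\eta\cdot X_s}&=\frac{\int(e^{-sA}-e^{-sB})(e^{-(t-s)A}-e^{-(t-s)B})d\xi}{2\int e^{-t\psi}d\xi}\\
&\le C\ep^{d+2\alpha}\int(A-B)^2e^{-t(A\wedge B)}d\xi .
\end{align*}
Let $\lambda=\ep(1+|\eta|)\le1$ and split the last integral at $|\xi|=2(1+|\eta|)$. For every $\gamma<2\wedge(d+2\alpha)$ we obtain
$$
1-\Phi^t(\eta)\le C\lambda^{d+2\alpha}+C\lambda^2\int_{2\lambda}^\infty r^{d+2\alpha-3}e^{-(r/2)^\alpha}dr\le C\lambda^\gamma .
$$
With these two bounds the proof of Theorem \ref{thm1}(iii) applies.

(ii) In place of $F_k(\ep\eta)$, the $k$th term of $(2\pi)^dt^{d/\alpha}Tr(e^{-tH}-e^{-tH_0})$ has the symbol
$$
G_{k,t}(\eta)=\ep^d\int\!\!\int e^{-t\sum s_i\psi(\xi+\eta_i)}d\xi\,\nu_k(ds),\qquad\|G_{k,t}\|_\cA=G_{k,t}(0)\le C .
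$$
For $N\ge1$ put $\lambda=N\ep$ and $\psi_N(\zeta)=N^{-\alpha}\psi(N\zeta)$. Then $G_{k,t}(N\eta)$ is given by \eqref{scaled} with $\psi_N$ in place of $|\cdot|^\alpha$. We have $\psi_N(\zeta)=\Psi(\zeta,N^{-\theta})$, where $\Psi(\zeta,v)$ is $|\zeta|^\alpha+a^\beta v|\zeta|^\beta$ or $(|\zeta|^2+m^{2/\alpha}v)^{\alpha/2}$. We check that both regions in the proof of Lemma \ref{symbol} can be treated uniformly in $N$.

For $|\xi|\le r_0$ we need $\chi_0\psi_N$ to be bounded in $\cA$. This is clear in the first case. In the second it follows by dyadic decomposition from the uniform bounds $|\partial^{\mathbf b}(\psi_N(\zeta)-\psi_N(0))|\le C_{\mathbf b}|\zeta|^{\alpha-|\mathbf b|}$.

For $|\xi|>r_0$, the function in \eqref{outer} becomes $g((\lambda r)^\alpha,\eta/r,(Nr)^{-\theta})$, where $g(\tau,\zeta,v)$ is defined with $\Psi(\omega+\zeta_i,v)$ in place of $|\omega+\zeta_i|^\alpha$. It is smooth with bounded derivatives for $\tau\ge0$, $|\zeta_i|\le1/2$, $0\le v\le1$, and we expand it in $(\zeta,v)$. The term of degree $2j$ in $\zeta$ and $l$ in $v$ contributes
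$$
N^{-l\theta}\lambda^{2j+l\theta}\int_{\lambda r_0}^\infty g_{j,l}(r^\alpha,\eta)\,r^{d-1-2j-l\theta}dr,
$$
where $g_{j,l}$ is $e^{-\tau}$ times a polynomial. This is expanded as before. The Taylor remainder of order $n$, together with its derivatives in $\tau$ and $\eta$, is $\cO(r^{-n(1\wedge\theta)})$ uniformly in $N$. For large $n$ it is treated like $\tilde g_m$.

Using $\|G_{k,t}\|_\cA\le C$ when $\lambda\geq1$, we conclude that
$$
\Big\|\chi\,G_{k,t}(N\,\cdot)-\sum_{\mu\in\Lambda',\,\mu<\sigma}\lambda^\mu\chi\,\big(A^N_{k,\mu}+B^N_{k,\mu}\log\lambda\big)\Big\|_\cA\le C\lambda^\sigma\kappa(\lambda)^\delta .
$$
The functions $A^N_{k,\mu}$, $B^N_{k,\mu}$ do not depend on $t$, and $C$, $\|\chi A^N_{k,\mu}\|_\cA$, $\|\chi B^N_{k,\mu}\|_\cA$ are bounded uniformly in $N$. Take $N=2^j$. Then \eqref{block} gives
$$
J_j[G_{k,t}]=\sum_{\mu<\sigma}(2^j\ep)^\mu\big(c_{j,\mu}+c'_{j,\mu}\log(2^j\ep)\big)+\cO\big(\ep^\sigma\kappa(2^j\ep)^\delta\big),
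$$
with $|c_{j,\mu}|+|c_{j,\mu}'|\le C2^{-j\sigma}$. Summing over $j$, we expand the $k$th term of the series for the trace with error $\cO(t^k\ep^\sigma)$, for each $k\ge2$. The term $k=1$ is $-t\,G_{2,t}(0)\int Vdx$, which has a complete expansion by the case $N=1$. The terms with $(k-2)\alpha>\sigma$ are bounded as in the proof of Theorem \ref{thm2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acu} L. Acu\~na Valverde, \emph{Trace asymptotics for fractional Schr\"odinger operators}, J. Funct. Anal. \textbf{266} (2014), 514--559; arXiv:1209.4369.

\bibitem{AcuBan} L. Acu\~na Valverde and R. Ba\~nuelos, \emph{Heat content and small time asymptotics for Schr\"odinger operators on $\bR^d$}, Potential Anal. \textbf{42} (2015), 457--482.

\bibitem{BanSaB} R. Ba\~nuelos and A. S\'a Barreto, \emph{On the heat trace of Schr\"odinger operators}, Comm. Partial Differential Equations \textbf{20} (1995), 2153--2164.

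\bibitem{BanYil} R. Ba\~nuelos and S. Y{\i}ld{\i}r{\i}m Yolcu, \emph{Heat trace of non-local operators}, J. London Math. Soc. \textbf{87} (2013), 304--318; arXiv:1201.2171.

\bibitem{vdB} M. van den Berg, \emph{On the trace of the difference of Schr\"odinger heat semigroups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{119} (1991), 169--175.

\bibitem{BluGet} R. M. Blumenthal and R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

\bibitem{ChaRow} N. Charalambous and J. Rowlett, \emph{The heat trace for the drifting Laplacian and Schr\"odinger operators on manifolds}, Asian J. Math. \textbf{23} (2019), 539--560.

\bibitem{DuiGui} J. J. Duistermaat and V. W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{Fah} M. Fahrenwaldt, \emph{Heat trace asymptotics of subordinate Brownian motion in Euclidean space}, arXiv:1503.08410.

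\bibitem{FGD} P. Flajolet, X. Gourdon and P. Dumas, \emph{Mellin transforms and asymptotics: harmonic sums}, Theoret. Comput. Sci. \textbf{144} (1995), 3--58.

\bibitem{GilGru} P. B. Gilkey and G. Grubb, \emph{Logarithmic terms in asymptotic expansions of heat operator traces}, Comm. Partial Differential Equations \textbf{23} (1998), 777--792.

\bibitem{Smi} H. F. Smith, \emph{On the trace of Schr\"odinger heat kernels and regularity of potentials}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3857--3875.

\bibitem{SmiZwo} H. F. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier \textbf{66} (2016), 455--475; arXiv:1411.5420.

\bibitem{Sym} K. Symanzik, \emph{Proof and refinements of an inequality of Feynman}, J. Math. Phys. \textbf{6} (1965), 1155--1156.

\bibitem{Wid} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

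\end{thebibliography}

\end{document}
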